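\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On sums of $k$th powers of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(k)$ be the number of $k$th powers of primes needed to represent every large integer in the appropriate residue class. We prove that $H(k)\le(4k-10)\log k-(2\log2)k+O(1)$, which saves about $k+8\log k$ variables on the bound of Kumchev and Wooley. We also lower the known bound for each $k$ from $8$ to $20$. The new ingredient is a large values inequality which allows a Weyl sum in a system of diminishing ranges to contribute nearly all of its minor arc saving.
\end{abstract}

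\maketitle

\section{Introduction}

For a prime $p$ with $p^{\theta}\,\|\,k$, put $\gamma=\theta+2$ if $p=2$ and $\theta>0$, and $\gamma=\theta+1$ otherwise. Let
\[
K(k)=\prod_{(p-1)\mid k}p^{\gamma}.
\]
We write $H(k)$ for the least $s$ such that the equation
\begin{equation}\label{WG}
N=p_1^k+\dots+p_s^k
\end{equation}
is soluble in primes for every large $N\equiv s\pmod{K(k)}$. The Waring--Goldbach problem asks for the size of $H(k)$. In this paper we obtain new upper bounds when $k$ is large and when $8\le k\le20$.

One expects $k+1$ primes to suffice in \eqref{WG} whenever there is no local obstruction, so that $H(k)=O(k)$. Hua \cite{Hua} proved that $H(k)\le2^k+1$ and that $H(k)\le k(4\log k+2\log\log k+O(1))$. For small exponents it is now known that
\[
H(3)\le8,\quad H(4)\le13,\quad H(5)\le21,\quad H(6)\le32,\quad H(7)\le45;
\]
see \cite{DLLSZ,Zhao,KaW,KW2}. Hua's bound for large $k$ was first improved by Kumchev and Wooley \cite{KW1}. After the proof of the main conjecture in Vinogradov's mean value theorem \cite{BDG}, the same authors \cite{KW2} showed that
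\begin{equation}\label{KWbound}
H(k)\le(4k-2)\log k-(2\log2-1)k-3
\end{equation}
for large $k$. Chow and Dietmann \cite{CD} have recently proved that $O(k)$ summands suffice in Waring's problem. Their argument repeatedly removes prime factors from the variables, and so does not apply to \eqref{WG}. To our knowledge the bounds of \cite{KW2} have remained the best available for $k\ge7$.

\begin{theorem}\label{th1}
As $k\to\infty$ we have
\[
H(k)\le(4k-10)\log k-(2\log2)k+O(1).
\]
\end{theorem}

\begin{theorem}\label{th2}
For $8\le k\le20$ we have $H(k)\le s(k)$, where $s(k)$ is given below. The last row shows the previous bounds.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccc}
k&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
s(k)&55&65&75&87&99&111&123&135&149&161&175&189&203\\
\text{\cite{KW2}}&57&69&81&93&107&121&134&149&163&177&193&207&223
\end{array}
\]
\end{theorem}

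Both theorems come from one mean value estimate, which also gives a result for almost all $N$.

\begin{theorem}\label{th3}
For large $k$ there are an integer $s\le(2k-5)\log k-k\log2+O(1)$ and a number $\delta=\delta(k)>0$ such that \eqref{WG} is soluble for all but $O(Z^{1-\delta})$ of the integers $N\le Z$ with $N\equiv s\pmod{K(k)}$. For $8\le k\le20$ the same holds with $s=\frac12(s(k)+1)$.
\end{theorem}

We do not improve the leading term $4k\log k$, and we obtain nothing new for $k\le7$. The gain over \eqref{KWbound} does not come from a stronger Weyl inequality, but from the way in which the known estimates are combined with diminishing ranges.

\section{The Method}

Let $k\ge8$ be fixed and let $X$ be large. We write $e(x)=\exp(2\pi ix)$, we let $\|x\|$ be the distance from $x$ to the nearest integer, and we write $x\sim Y$ for $Y<x\le2Y$. Statements involving $\eps$ are asserted for every $\eps>0$. Unless we say otherwise, implied constants may depend on $k$, on $\eps$ and on the fixed parameters which we now introduce.

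Take real numbers
\begin{equation}\label{lambda}
\frac1k=\lambda_0<\lambda_1<\dots<\lambda_n\le\frac{k-1}2,
\end{equation}
and for $1\le i\le n$ put
\begin{equation}\label{cd}
\eta=\frac2{k(k+1)},\qquad c_i=\eta(1+\lambda_i),\qquad 2d_i=k\lambda_{i-1}-(k-1)\lambda_i.
\end{equation}
We call the sequence \eqref{lambda} \emph{admissible} if every $d_i$ is non-negative and if, whenever $d_i>0$, there are integers $r$ and $m$, with $1\le r<i$ and $3\le m<k$, satisfying the following two conditions:
\begin{itemize}
\item[(i)] $d_i+d_{i-1}+\dots+d_{i-r}\le c_{i-1}+\dots+c_{i-r}$;
\item[(ii)] $2m(m-1)d_i\le\lambda_i\min(1,m-t)$, where $t=k(\lambda_{i-1}-\lambda_{i-r-1})/\lambda_i$.
\end{itemize}

Write $P_i=X^{\lambda_i}$, $P=P_n$ and $L=\log P$, and let
\[
F_i(\alpha)=\sum_{x\sim P_i}e(\alpha x^k),\qquad f_i(\alpha)=\sum_{p\sim P_i}e(\alpha p^k).
\]
For an integer $v\ge1$ put
\[
\Pi=P_1\cdots P_nP^v,\qquad D=d_1+\dots+d_n+vc_n.
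\]
Our main task is to show that, for an admissible sequence,
\begin{equation}\label{mean}
\int_0^1\big|F_1(\alpha)\cdots F_n(\alpha)F_n(\alpha)^v\big|^2\,d\alpha\ll\Pi^2P^{-k}X^{\max(0,1-D)+\eps}.
\end{equation}

If every $d_i$ is zero we have the classical diminishing ranges. Letting the ranges shrink a little more slowly is a device of Davenport \cite{Dav}, developed by Vaughan \cite{Vau86} and used in \cite{KW1,KW2}. In the latter papers $|F_i|^2$ is differenced to give a single Weyl sum of degree $k-1$, and this saves about $P_i^{1/k^2}$. Yet on the minor arcs $|F_i|^2$ itself is smaller than its trivial bound by about $P_i^{2/k^2}$. We recover most of the missing factor as follows.

Cut $[0,1)$ into intervals of length about $X^{-k\lambda_{i-1}}$, on which $F_1,\dots,F_{i-1}$ vary little. If $|F_i|^2$ has small mass on such an interval, we save $X^{d_i}$ there. The other intervals turn out to be so sparse that $F_i$ alone controls their distribution on the next $r$ scales. The sums $F_{i-1},\dots,F_{i-r}$ are then not needed for averaging, and they can be bounded pointwise, with savings $X^{c_{i-1}},\dots,X^{c_{i-r}}$ for their squares. Condition (ii) gives the sparseness, and condition (i) says that the second alternative is at least as good as the first. Controlling many scales with one large sum is also the principle behind the fibre estimate of Chow and Dietmann \cite[\S3]{CD}. Our Lemma~\ref{local} is a counterpart of their estimate for intervals, and it requires no factorisation of the variables.

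We combine \eqref{mean} with the circle method. Put $Q=P^{2/(3k(k-1))}$. The \emph{major arcs} $\fM$ consist of the $\alpha\in\mathbb R/\mathbb Z$ for which there are coprime integers $a,q$ with
\[
1\le q\le Q,\qquad|q\alpha-a|\le QP^{-k},
\]
and the \emph{minor arcs} $\fm$ are the complement of $\fM$. By \cite[Lemma 2.2]{KW2},
\begin{equation}\label{weyl}
\sup_{\alpha\in\fm}|f_n(\alpha)|\ll P^{1-1/(3k(k-1))+\eps}.
\end{equation}

\section{The major arcs}

This part of the argument is standard.

\begin{lemma}\label{major}
Let $s\ge3k+1$, and let $i_1,\dots,i_s\in\{1,\dots,n\}$, where exactly $b\ge3$ of the $i_j$ equal $n$. Put $Y=P_{i_1}\cdots P_{i_s}$. If $N\equiv s\pmod{K(k)}$ and $(b+1)P^k\le N\le2(b+1)P^k$, then
\[
\int_{\fM}f_{i_1}(\alpha)\cdots f_{i_s}(\alpha)e(-\alpha N)\,d\alpha\gg YP^{-k}L^{-s}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=a/q+\beta\in\fM$. By \cite[Theorem 2]{Kum}, there is a constant $c$ such that
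\[
f_i(\alpha)\ll Q^{1/2}P_i^{11/20+\eps}+q^{\eps}P_iL^c\big(q+P_i^k|q\alpha-a|\big)^{-1/2}.
\]
By \eqref{lambda} we have $Q\le X^{1/(3k)}\le P_i^{1/3}$, so the second term dominates. The integrand is therefore
\[
\ll YL^{cs}q^{-s/2+\eps}(1+P^k|\beta|)^{-3/2}.
\]
Hence, for any fixed $A>0$, the points with $q>L^A$ or $|\beta|>L^AP^{-k}$ contribute $O(YP^{-k}L^{cs-A/2})$.

At the remaining points the Siegel--Walfisz theorem gives
\[
f_i(\alpha)=\frac{I_i(\beta)}{\phi(q)}\sum_{\substack{h\bmod q\\(h,q)=1}}e(ah^k/q)+O(P_iL^{-4A}),\qquad I_i(\beta)=\int_{P_i}^{2P_i}\frac{e(\beta y^k)}{\log y}\,dy.
\]
When $i<n$ we may replace $I_i(\beta)$ by $I_i(0)$, since $\lambda_i<\lambda_n$. Completing the sum over $q$ and the integral over $\beta$, we find that the integral in the lemma equals
\[
\mathfrak S(N)\prod_{i_j<n}I_{i_j}(0)\int_{-\infty}^{\infty}I_n(\beta)^be(-\beta N)\,d\beta+O(YP^{-k}L^{cs-A/2}).
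\]
Here $\mathfrak S(N)$ is the singular series of \eqref{WG}, and $\mathfrak S(N)\gg1$ under our hypotheses by \cite[Chapter VIII]{Hua}. As $N/P^k$ lies in a fixed compact subinterval of $(b,2^kb)$, Fourier inversion shows that the last integral is $\gg P^{b-k}L^{-b}$. The lemma follows on taking $A$ large.
\end{proof}

\section{Large values of Weyl sums}

In this section $Y$ is large and $F(\alpha)=\sum_{x\sim Y}e(\alpha x^k)$.

\subsection{Points on the whole circle}
The first lemma is a discrete form of Wooley's minor arc estimate \cite{Woo}, and the translation argument in its proof is his.

\begin{lemma}\label{global}
Suppose that $\|\alpha_l-\alpha_{l'}\|\ge Y^{-k}$ for $1\le l<l'\le R$, and that $|F(\alpha_l)|\ge\delta Y>0$ for each $l$. Then
\[
R\ll\delta^{-2k}+\delta^{-k(k+1)}Y^{-1+\eps}.
\]
\end{lemma}

\begin{proof}
First consider the points $\alpha_l=a/q+\beta$ with $(a,q)=1$, $q\le Y$ and $q|\beta|\le Y^{1-k}$. For these, \cite[Theorems 4.1 and 4.2]{Vau} give
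\[
F(\alpha_l)\ll Yq^{-1/k}(1+Y^k|\beta|)^{-1}+Y^{1/2+\eps}\ll Y(q+qY^k|\beta|)^{-1/k}.
\]
Thus $q(1+Y^k|\beta|)\ll\delta^{-k}$. Each $q\ll\delta^{-k}$ accounts for $O(\delta^{-k})$ points, so there are $O(\delta^{-2k})$ points of this kind.

We may now suppose that no $\alpha_l$ has such an approximation. Put $\kappa=k(k+1)/2$ and
\[
g(\boldsymbol\theta)=\sum_{1\le y\le2Y}e(\theta_1y+\dots+\theta_ky^k).
\]
For an integer $z$ with $0\le z\le Y/k$, let $\boldsymbol\theta(l,z)$ have coordinates $\theta_j=\binom kj\alpha_lz^{k-j}$. We substitute $x=y+z$ in $F(\alpha_l)$ and detect the range of $y$ by an integral. H\"older's inequality then gives
\begin{equation}\label{shift}
(\delta Y)^{2\kappa}\ll Y^{\eps}\int_0^1\big|g\big(\boldsymbol\theta(l,z)+(\gamma,0,\dots,0)\big)\big|^{2\kappa}\min(Y,\|\gamma\|^{-1})\,d\gamma.
\end{equation}

Points $\boldsymbol\theta(l,z)$ with different $l$ are $Y^{-k}$-separated modulo $1$ in the $k$th coordinate. Points with the same $l$ are $Y^{1-k}$-separated in the $(k-1)$th coordinate, because $\|k(z-z')\alpha_l\|>Y^{1-k}$ for $z\ne z'$ by our supposition. We may therefore apply the $k$-dimensional large sieve \cite[Lemma 5.3]{Vau} to $g^{\kappa}$. Together with Vinogradov's mean value theorem \cite{BDG}, this yields, uniformly in $\gamma$,
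\[
\sum_{l,z}\big|g\big(\boldsymbol\theta(l,z)+(\gamma,0,\dots,0)\big)\big|^{2\kappa}\ll Y^{\kappa}\int_{[0,1]^k}|g(\boldsymbol\theta)|^{2\kappa}\,d\boldsymbol\theta\ll Y^{2\kappa+\eps}.
\]
Summing \eqref{shift} over $l$ and $z$, we obtain $RY\delta^{2\kappa}\ll Y^{\eps}$, as required.
\end{proof}

\subsection{Intervals lying close together}
Fix an integer $m$ with $3\le m<k$ and a real number $t$ with $0\le t<m$, and put
\[
\sigma=\frac{\min(1,m-t)}{m(m-1)}.
\]

\begin{lemma}\label{deriv}
Let $1\le h\le Y$, and suppose that $Z=|\theta|hY^{k-1}$ satisfies $0<Z\ll Y^t$. Then, for any interval $\mathcal I\subseteq(Y,2Y]$,
\[
\sum_{x\in\mathcal I}e\big(\theta((x+h)^k-x^k)\big)\ll YZ^{-1}+Y^{1-\sigma+\eps}.
\]
\end{lemma}

\begin{proof}
For $1\le j<k$ the $j$th derivative of the phase has constant sign and has order $ZY^{-j}$. If $Z/Y$ is less than a suitable constant, the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives the bound $O(Y/Z)$. So suppose that $Z\gg Y$. The third derivative test \cite[Theorem 5.11]{Tit} gives the bound
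\[
\ll Y(ZY^{-3})^{1/6}+YZ^{-1/6},
\]
which suffices if $m=3$ or if $Z\le Y^2$.

In the remaining case let $j$ be the largest integer such that $j\le m$ and $Z>Y^{j-2}$, and put $\nu=ZY^{-j}$. Then $j\ge4$ and $\nu>Y^{-2}$. Also $\nu\le Y^{-1}$ if $j<m$, while $\nu\ll Y^{t-m}$ if $j=m$. By Heath-Brown's estimate \cite[Theorem 1]{HB}, the sum is
\[
\ll Y^{1+\eps}\big(\nu+Y^{-1}+Y^{-2}\nu^{-2/j}\big)^{1/(j(j-1))}.
\]
Since $Y^{-2}\nu^{-2/j}\le Y^{-1}$, this is $O(Y^{1-\sigma+\eps})$.
\end{proof}

By an \emph{$M$-interval} we mean an interval $[l/M,(l+1)/M)$ with $l\in\mathbb Z$. The next lemma is the main new estimate. We use Gallagher's lemma to pass to short sums, and then apply the Hal\'asz--Montgomery method \cite{Mon} to those sums.

\begin{lemma}\label{local}
Let $1\le B\le Y^{\sigma}$, and let $M\mid M'$ be positive integers with $M\asymp BY^{k-1}$ and $M'\asymp Y^k$. Let $W_1,\dots,W_R$ be distinct $M$-intervals, all contained in an interval of length $O(Y^t/M)$. Then
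\[
\sum_{l=1}^R\sum_{I\subseteq W_l}\sup_{\alpha\in I}|F(\alpha)|^2\ll Y^{2+\eps}\big(1+RB^{-1/2}\big),
\]
where $I$ runs over $M'$-intervals.
\end{lemma}

\begin{proof}
We have
\[
\sup_I|F|^2\le M'\int_I|F|^2+2\int_I|FF'|\ll M'\int_I\big(|F|^2+|F'/M'|^2\big).
\]
Both $F$ and $F'/M'$ have the form $G(\alpha)=\sum_{x\sim Y}a_xe(\alpha x^k)$ with $a_x\ll1$. It is therefore enough to estimate
\[
\Sigma=Y^k\sum_{l=1}^R\int_{W_l}|G(\alpha)|^2\,d\alpha
\]
for such a sum $G$.

Let $\beta_l$ be the left endpoint of $W_l$. Put $U=M/2$ and
\[
\cB_u=\{x\sim Y:u<x^k\le u+U\},\qquad S_u(\theta)=\sum_{x\in\cB_u}e(\theta x^k).
\]
The set $\cB_u$ consists of $O(B)$ consecutive integers, and it is empty unless $u$ lies in an interval $\mathcal U$ of length $O(Y^k)$. By Gallagher's lemma \cite[Lemma 1]{Gal},
\[
\int_{W_l}|G(\alpha)|^2\,d\alpha\ll U^{-2}\int_{\mathcal U}\Big|\sum_{x\in\cB_u}a_xe(\beta_lx^k)\Big|^2\,du.
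\]
Let $\Lambda(u)$ be the operator norm of the $R\times R$ matrix with entries $S_u(\beta_l-\beta_{l'})$. This is the Gram matrix of the vectors $(e(\beta_lx^k))_{x\in\cB_u}$. Since $\sum_{x\in\cB_u}|a_x|^2\ll B$, it follows that
\begin{equation}\label{gram}
\Sigma\ll Y^kU^{-2}B\int_{\mathcal U}\Lambda(u)\,du.
\end{equation}

Call the pair $(l,l')$ \emph{near} if $|\beta_l-\beta_{l'}|\le(2k)^{-1}(2Y)^{1-k}$, and \emph{far} otherwise. For a near pair with $\beta_l-\beta_{l'}=j/M\ne0$, the Kusmin--Landau inequality gives $S_u(j/M)\ll B/|j|$. The diagonal entries are $O(B)$. Thus the near entries form a Hermitian matrix whose absolute row sums, and hence whose norm, are $O(B\log Y)$. We bound the rest of the matrix by its Hilbert--Schmidt norm, and obtain
\begin{equation}\label{split}
\Lambda(u)\ll B\log Y+\Big(\sum_{(l,l')\text{ far}}|S_u(\beta_l-\beta_{l'})|^2\Big)^{1/2}.
\end{equation}

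Let $\theta=\beta_l-\beta_{l'}$ for a far pair. Then
\[
\int_{\mathcal U}|S_u(\theta)|^2\,du=\sum_{x,y\sim Y}\max\big(0,U-|y^k-x^k|\big)e\big(\theta(y^k-x^k)\big).
\]
The terms with $x=y$ contribute $O(UY)$. In the other terms we may suppose by symmetry that $y=x+h$ with $1\le h\ll B$. For fixed $h$ the weight is monotonic in $x$, and $Z=|\theta|hY^{k-1}$ satisfies $h\ll Z\ll Y^t$. Partial summation and Lemma~\ref{deriv} now give
\[
\int_{\mathcal U}|S_u(\theta)|^2\,du\ll UY+U\sum_{1\le h\ll B}\big(Yh^{-1}+Y^{1-\sigma+\eps}\big)\ll BY^{k+\eps},
\]
where we have used $B\le Y^{\sigma}$ and $U\asymp BY^{k-1}$. By \eqref{split} and Cauchy's inequality,
\[
\int_{\mathcal U}\Lambda(u)\,du\ll Y^{k+\eps}\big(B+RB^{1/2}\big).
\]
The lemma follows on inserting this in \eqref{gram}.
\end{proof}

\section{The mean value estimate}

Suppose that the sequence \eqref{lambda} is admissible. For $0\le i\le n$ let $M_i$ be the power of $2$ with $X^{k\lambda_i}\le M_i<2X^{k\lambda_i}$. We say that the $M_i$-intervals in $[0,1)$ have \emph{level} $i$. An interval of level $i$ lies in exactly one interval of each lower level, and there are $O(X)$ intervals of level $0$. For $1\le i\le n$ and any interval $I$ put
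\[
w_i(I)=\sup_{\alpha\in I}|F_i(\alpha)/F_i(0)|^2,
\]
so that $w_i(I)\le1$. When $J$ has level $0$, let $\tau(J)$ be the largest $\tau\in[0,1]$ such that
\begin{equation}\label{tau}
w_i(J)\le X^{-\tau c_i}\qquad(1\le i\le n).
\end{equation}

\begin{lemma}\label{count}
Uniformly for $0\le\tau\le1$, there are $O(X^{\tau+\eps})$ intervals $J$ of level $0$ with $\tau(J)<\tau$.
\end{lemma}

\begin{proof}
Each such $J$ contains a point at which $|F_i|>X^{-\tau c_i/2}F_i(0)$ for some $i$. Fix $i$, and treat the even-numbered and odd-numbered intervals separately. The points are then separated modulo $1$ by at least $1/M_0\ge P_i^{-k}$. By Lemma~\ref{global} their number is
\[
\ll X^{\tau kc_i}+X^{\tau(1+\lambda_i)-\lambda_i+\eps}\ll X^{\tau+\eps},
\]
since $kc_i\le1$ by \eqref{lambda} and \eqref{cd}.
\end{proof}

For an interval $I$ of level $i$, let $I_j$ be the interval of level $j\le i$ containing it, and put
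\[
\omega(I)=w_1(I_1)\cdots w_i(I_i).
\]
For $J$ of level $0$, let $T_i(J)$ be the sum of $\omega(I)$ over the intervals $I\subseteq J$ of level $i$. In particular $T_0(J)=1$.

\begin{lemma}\label{tree}
Uniformly in $J$, we have
\[
T_i(J)\ll X^{-\tau(J)(d_1+\dots+d_i)+\eps}\qquad(0\le i\le n).
\]
\end{lemma}

\begin{proof}
We write $\tau=\tau(J)$ and $T_i=T_i(J)$, and use induction on $i$. For an interval $W$ of level $i-1$, let $\mu(W)$ be the sum of $w_i(I)$ over the intervals $I\subseteq W$ of level $i$. Then
\begin{equation}\label{step}
T_i=\sum_{W\subseteq J}\mu(W)\omega(W).
\end{equation}
By \eqref{cd} we have $M_{i-1}\asymp X^{2d_i}P_i^{k-1}$. We shall apply Lemma~\ref{local} with
\[
Y=P_i,\qquad B=X^{2d_i},\qquad M=M_{i-1},\qquad M'=M_i.
\]
If $d_i=0$, we take $R=1$, $m=3$ and $t=0$. This gives $\mu(W)\ll X^{\eps}$, whence $T_i\ll X^{\eps}T_{i-1}$, as required.

Now let $d_i>0$, and take $r,m,t$ as in (i) and (ii). Condition (ii) shows that $t<m$ and $B\le Y^{\sigma}$. An interval $V$ of level $i-r-1$ has length $\asymp Y^t/M$. Hence, when $X$ is large, every set $\mathcal W$ of intervals of level $i-1$ in $V$ satisfies
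\begin{equation}\label{mass}
\sum_{W\in\mathcal W}\mu(W)\le X^{\eps}\big(1+|\mathcal W|X^{-d_i}\big).
\end{equation}
Call $W$ \emph{heavy} if $\mu(W)>2X^{\eps-d_i}$. The intervals which are not heavy contribute at most $2X^{\eps-d_i}T_{i-1}$ to \eqref{step}. If $\mathcal W$ is the set of heavy intervals in $V$, then the term $|\mathcal W|X^{\eps-d_i}$ in \eqref{mass} is at most half of the left side. Consequently
\[
\sum_{\substack{W\subseteq V\\W\text{ heavy}}}\mu(W)\le2X^{\eps}.
\]
Moreover, for $W\subseteq V\subseteq J$, the bounds \eqref{tau} give
\[
\omega(W)\le X^{-\tau(c_{i-1}+\dots+c_{i-r})}\omega(V).
\]
Summing over $V$, we conclude that
\[
T_i\le2X^{\eps}\big(X^{-d_i}T_{i-1}+X^{-\tau(c_{i-1}+\dots+c_{i-r})}T_{i-r-1}\big).
\]
We now apply the inductive hypothesis. The first term is acceptable because $\tau\le1$, and the second is acceptable by (i).
\end{proof}

We can now prove \eqref{mean}. We split $[0,1)$ into intervals of level $n$ and bound the factor $|F_n|^{2v}$ by \eqref{tau}. By Lemma~\ref{tree}, the integral in \eqref{mean} is
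\[
\ll\Pi^2M_n^{-1}\sum_JX^{-\tau(J)vc_n}T_n(J)\ll\Pi^2P^{-k}X^{\eps}\sum_JX^{-\tau(J)D}.
\]
The intervals with $\tau(J)=1$ contribute $O(X^{1-D})$ to the last sum. We sort the others into $O(\log X)$ classes, in each of which $\tau(J)$ varies by at most $1/\log X$. By Lemma~\ref{count}, each class contributes $O(X^{\tau(1-D)+\eps})$ for some $\tau\in[0,1]$. This establishes \eqref{mean}.

\section{The choice of the ranges}

We next construct admissible sequences. Put $\rho=1-1/k$, and for $r\ge1$ let
\[
t_r=\rho+\dots+\rho^r=(k-1)(1-\rho^r),\qquad\sigma_r=\max_{3\le m<k}\frac{\min(1,m-t_r)}{m^2-m+1},
\]
where $m$ runs over integers. Thus $0<\sigma_r\le1/7$. For $\lambda>0$ define
\[
a_r(\lambda)=\eta\Big(\frac{t_r\lambda}{t_r+1}+\frac r{r+1}\Big),\qquad\psi_r(\lambda)=\min\big(\tfrac12\sigma_r\lambda,\,a_r(\lambda)\big).
\]
Given a finite set $\cR$ of positive integers, we start from $\lambda_0=1/k$ and define $\lambda_i$ by
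\begin{equation}\label{rec}
(k-1)\lambda_i+2\max_{r\in\cR,\ r<i}\psi_r(\lambda_i)=k\lambda_{i-1},
\end{equation}
an empty maximum being $0$. The left side increases continuously from $0$ to $\infty$ with $\lambda_i$, so there is a unique solution. The maximum in \eqref{rec} is the number $d_i$ of \eqref{cd}, and we have
\begin{equation}\label{ratio}
\rho\lambda_i\le\lambda_{i-1}\le\Big(1-\frac6{7k}\Big)\lambda_i.
\end{equation}

\begin{lemma}\label{ranges}
If $\lambda_n\le(k-1)/2$, then the sequence $\lambda_0,\dots,\lambda_n$ defined by \eqref{rec} is admissible.
\end{lemma}

\begin{proof}
Suppose that $d_i>0$. Let $r$ attain the maximum in \eqref{rec}, and let $m$ attain the maximum defining $\sigma_r$. Then $2d_i\le\sigma_r\lambda_i$. By \eqref{ratio}, the number $t$ in (ii) satisfies
\[
t\le(1-\rho^r)k\lambda_{i-1}/\lambda_i\le(1-\rho^r)(k-1+\sigma_r)\le t_r+\sigma_r.
\]
Hence $m(m-1)\sigma_r=\min(1,m-t_r)-\sigma_r\le\min(1,m-t)$, which gives (ii).

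We claim that $d_j\le a_r(\lambda_j)$ for all $j\le i$. If not, then $\psi_{r'}(\lambda_j)>a_r(\lambda_j)$ for some $j\le i$ and some $r'\in\cR$ with $r'<j$. Now $a_r(\lambda)$ is strictly increasing in $r$, so $r'>r$ and $a_{r'}(\lambda_i)>a_r(\lambda_i)$. Also $a_r(\lambda)/\lambda$ is decreasing in $\lambda$, so $\frac12\sigma_{r'}\lambda_i>a_r(\lambda_i)$. Thus $\psi_{r'}(\lambda_i)>\psi_r(\lambda_i)$, contrary to the choice of $r$. This proves the claim.

Since $\lambda_{i-l}\ge\rho^l\lambda_i$, we deduce that
\[
\sum_{l=1}^r(c_{i-l}-d_{i-l})\ge\eta\sum_{l=1}^r\Big(\frac{\lambda_{i-l}}{t_r+1}+\frac1{r+1}\Big)\ge a_r(\lambda_i)\ge d_i,
\]
and this is (i).
\end{proof}

\section{Proof of the theorems}

We first reduce all three theorems to a numerical condition.

\begin{lemma}\label{criterion}
Suppose that \eqref{lambda} is admissible, that $v\ge1$ and $n+v\ge3k$, and that
\begin{equation}\label{Dstar}
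D^*=D+\frac{\lambda_n}{3k(k-1)}>1.
\end{equation}
Then $H(k)\le2(n+v)+1$. Moreover, with $s=n+v+1$ and some $\delta>0$, the equation \eqref{WG} is soluble for all but $O(Z^{1-\delta})$ of the $N\le Z$ with $N\equiv s\pmod{K(k)}$.
\end{lemma}

\begin{proof}
Put $g=f_1\cdots f_nf_n^v$. By orthogonality $\int_0^1|g|^2$ counts the prime solutions of an equation whose integer solutions are counted by the integral in \eqref{mean}. Hence \eqref{mean}, \eqref{weyl} and \eqref{Dstar} show that, for some $\delta'>0$,
\begin{equation}\label{minor}
\int_{\fm}|f_n(\alpha)g(\alpha)^2|\,d\alpha\ll\Pi^2P^{1-k-\delta'}.
\end{equation}

Let $s=2(n+v)+1$ and $b=2v+3$. Given a large $N\equiv s\pmod{K(k)}$, choose $X$ so that $N=(b+1)P^k$. By Lemma~\ref{major} and \eqref{minor},
\[
\int_0^1f_n(\alpha)g(\alpha)^2e(-\alpha N)\,d\alpha\gg\Pi^2P^{1-k}L^{-s}.
\]
The integral counts solutions of \eqref{WG}, so the first assertion follows.

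Now let $s=n+v+1$ and $b=v+2$. Let $E$ be the number of $N\equiv s\pmod{K(k)}$ in $[(b+1)P^k,2(b+1)P^k]$ for which \eqref{WG} is insoluble. For such $N$ the integrals of $f_n(\alpha)g(\alpha)e(-\alpha N)$ over $\fM$ and $\fm$ cancel. By Lemma~\ref{major}, Bessel's inequality and \eqref{minor},
\[
E\big(\Pi P^{1-k}L^{-s}\big)^2\ll\int_{\fm}|f_n(\alpha)g(\alpha)|^2\,d\alpha\ll\Pi^2P^{2-k-\delta'}.
\]
Thus $E\ll P^{k-\delta'/2}$, and a summation over dyadic ranges gives the second assertion.
\end{proof}

\subsection{Large exponents}
In this subsection $k$ is large and the implied constants do not depend on $k$. We take $v=1$ and
\[
\cR=\{r_1,r_2\},\qquad r_1=\lfloor\sqrt k/3\rfloor,\qquad r_2=\lfloor k/3\rfloor.
\]
Let $C$ be a large absolute constant, and let $n$ be the least index for which
\[
\lambda_n\ge k/2-2\log k+C.
\]
By \eqref{ratio}, $\lambda_n$ exceeds the right side by at most $1$. Hence $\lambda_n\le(k-1)/2$, and Lemma~\ref{ranges} applies.

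We first evaluate $n$. From \eqref{ratio} we have $n\ll k\log k$ and $\sum_i\lambda_i^{-1}\ll k^2$. Since $d_i\le c_i$, the relation \eqref{rec} gives
\[
\log(\lambda_i/\lambda_{i-1})=\log(1/\rho)+O\big(k^{-3}(1+\lambda_i^{-1})\big).
\]
Summing over $i$, we obtain $n\log(1/\rho)=\log(k\lambda_n)+O(1/k)$. Therefore
\begin{equation}\label{n}
\begin{split}
n&=\Big(k-\frac12+O\Big(\frac1k\Big)\Big)\Big(2\log k-\log2-\frac{4\log k}k+O_C\Big(\frac1k\Big)\Big)\\
&=(2k-5)\log k-k\log2+O_C(1).
\end{split}
\end{equation}

We next bound $D$ from below. The choice $m=r+1$ shows that $\sigma_r\ge(r^2+r+1)^{-1}$ for $r\in\cR$. Hence $\sigma_{r_1}\ge4/k$ and $\sigma_{r_2}\ge4\eta$. As $2a_r(\lambda)/\lambda\le2\eta(1+1/\lambda)$, it follows that
\[
\psi_{r_1}(\lambda)=a_{r_1}(\lambda)\quad(\lambda\ge1/k),\qquad\psi_{r_2}(\lambda)=a_{r_2}(\lambda)\quad(\lambda\ge1).
\]
If $\lambda_i\ge1$, then $i>r_2$ by \eqref{ratio}. Thus $d_i\ge a_{r_1}(\lambda_i)$ for $i>r_1$, and $d_i\ge a_{r_2}(\lambda_i)$ when $\lambda_i\ge1$. Consequently
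\[
\frac D\eta\ge\frac{r_1}{r_1+1}(n-r_1)+\frac{t_{r_2}}{t_{r_2}+1}\sum_{\substack{i\le n\\ \lambda_i\ge1}}\lambda_i.
\]
By \eqref{ratio} we have $\lambda_i\ge k(\lambda_i-\lambda_{i-1})$, so the last sum is at least $k(\lambda_n-1)$. Also $t_{r_2}\gg k$. Once $k$ is large in terms of $C$, we conclude from \eqref{n} that
\[
D/\eta\ge n+k\lambda_n-O(k)\ge k^2/2+Ck-O(k),
\]
with implied constants independent of $C$. Since $1/\eta=(k^2+k)/2$, we have $D\ge1$ if $C$ is large enough. Theorem~\ref{th1} and the first part of Theorem~\ref{th3} now follow from Lemma~\ref{criterion} and \eqref{n}. \qed

\subsection{The exponents from $8$ to $20$}
We use \eqref{rec} with the values of $\cR$, $n$ and $v$ in the following table. The last two columns are obtained by direct calculation. The function $\max_r\psi_r$ is piecewise linear, and on each piece the $\lambda_i$ form a geometric progression up to an additive constant, so only a few geometric series need to be summed for each $k$.
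\[
\begin{array}{c|c|c|c|c|c}
k&\cR&n&v&\lambda_n<&D^*>\\ \hline
8&\{2,4\}&25&2&2.6&1.035\\
9&\{2,4\}&29&3&2.5&1.022\\
10&\{2,3,4,5\}&35&2&3.0&1.003\\
11&\{3,5\}&40&3&3.4&1.012\\
12&\{3,5\}&46&3&3.8&1.024\\
13&\{3,5\}&52&3&4.1&1.021\\
14&\{3,6\}&58&3&4.4&1.013\\
15&\{3,6,8\}&64&3&4.6&1.011\\
16&\{3,6\}&71&3&5.2&1.017\\
17&\{3,6,9\}&77&3&5.3&1.008\\
18&\{3,6,9\}&84&3&5.8&1.019\\
19&\{3,6,9\}&91&3&6.2&1.023\\
20&\{3,6,9\}&98&3&6.6&1.020
\end{array}
\]

We give some details for $k=10$, where the margin is smallest. Here $d_1=d_2=0$, and the maximum in \eqref{rec} is attained by $r=2,3,4,5$ on the ranges
\[
3\le i\le15,\qquad16\le i\le19,\qquad20\le i\le27,\qquad28\le i\le35
\]
respectively. To four decimal places, the values of $\lambda_i$ at the ends of these ranges are $0.4082$, $0.6014$, $1.3257$ and $2.9636$. The corresponding values of $d_1+\dots+d_i$ are $0.1826$, $0.2626$, $0.4840$ and $0.8486$. To the same accuracy,
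\[
D^*=0.8486+0.1441+0.0110=1.0037.
\]

In every row we have $\lambda_n\le(k-1)/2$, $n+v\ge3k$ and $2(n+v)+1=s(k)$. Lemmas~\ref{ranges} and~\ref{criterion} therefore give Theorem~\ref{th2} and the rest of Theorem~\ref{th3}. \qed

\end{document}
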